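\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\Db{\overline D}
\def\re{\operatorname{Re}}
\def\supp{\operatorname{supp}}

\begin{document}
\title{Stein neighborhoods of graphs of Jensen holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the graph of a continuous mapping of a Stein compact into a complex space has a basis of Stein neighborhoods if the mapping satisfies a mean value condition for Jensen measures. No approximation by holomorphic mappings is assumed. We also prove that, on manifolds, these mappings form the largest class with this property that contains the holomorphic mappings and is closed under pairs, compositions and uniform limits.
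\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a {\it Stein compact} in a complex manifold $N$, that is, a compact set with a basis of Stein neighborhoods, and let $f$ be a continuous mapping of $K$ into a complex manifold $M$. If the graph $\Gamma^f_K\subset N\times M$ is again a Stein compact, then $f$ can be handled much like a mapping into a Euclidean space. To guarantee this one assumes that $f$ is holomorphic in some sense, and two questions arise:
\begin{enumerate}
\item For which notions of a holomorphic mapping on a compact set is the graph always a Stein compact?
\item Is there a widest such notion?
\end{enumerate}

Siu's theorem \cite{S} covers mappings holomorphic near $K$. Let $H(K,M)$ be the set of their uniform limits, $H_{loc}(K,M)$ the set of mappings that are such limits locally on $K$, and $A(K,M)$ the set of continuous mappings holomorphic in the interior of $K$. Forstneri\v c \cite{F1} treated $A(K,M)$ on closures of strongly pseudoconvex domains, and Forstneri\v c and Wold \cite{FW} treated families with real parameters. Singular targets were allowed in \cite{DF}, for strongly pseudoconvex domains whose boundary is mapped into the regular part. Poletsky \cite[Theorem 3.1]{P3} proved that $\Gamma^f_K$ is a Stein compact for every Stein compact $K$ and every $f\in H_{loc}(K,M)$. As far as we know this has remained the most general result; see \cite{FFW,F3,MR} for its uses.

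We replace approximation by a mean value condition. Call $f$ {\it Jensen holomorphic} if, in local coordinates, $f$ and the products $z_jf$ have the mean value property for the Jensen measures of $K$. In the plane this means that $f$ is finely holomorphic on the fine interior of $K$, and the resulting algebra is known from \cite{DG,Ly,Fu}. The class contains $H_{loc}(K,M)$, and it is strictly larger even for closures of some plane domains (Example \ref{E:dom}).

Our two main results answer both questions. Theorem \ref{T:stein} says that {\it the graph of a Jensen holomorphic mapping on a Stein compact is a Stein compact}, where $N$ and $M$ may be arbitrary complex spaces. Theorem \ref{T:max} is the converse: {\it if a class of mappings on Stein compacts in manifolds contains the holomorphic ones, is closed under pairs, compositions and uniform limits, and has only Stein compact graphs, then all its members are Jensen holomorphic}. The converse has to concern classes, since a single function such as $\bar z$ can have a Stein compact graph without being holomorphic. From one mapping that is not Jensen holomorphic we construct another member of the class, on another compact set, whose graph is not a Stein compact.

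\section{Fusion}
Complex spaces are reduced and second countable. A {\it chart} is a closed holomorphic embedding of an open subset into an open subset of some $\C^n$. Smooth functions and continuous (strictly) plurisubharmonic functions on a space are locally restrictions of such functions in charts. We abbreviate plurisubharmonic to psh.

We need the following version of the fusion theorems of Gauthier \cite{Gau} and Poletsky \cite{P3}.

\begin{Lemma}\label{L:fuse}
Let $K$ be a compact set in a complex space $N$ with a smooth strictly psh function near $K$, and let open sets $U_1,\dots,U_k$ cover $K$. There is a constant $c$ with the following property. Let $P:Z\to N$ be holomorphic, $T\subset P^{-1}(K)$ compact, $v$ a real function on $T$ and $b>0$. Suppose that $u_j$ is continuous and psh near $T_j=T\cap P^{-1}(\overline U_j)$ and $|u_j-v|\le b$ on $T_j$. Then there is a continuous psh function $u$ near $T$ with $|u-v|\le cb$ on $T$. It is strictly psh if all $u_j$ are.
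\end{Lemma}
\begin{proof}
Take smooth functions $0\le\chi_j\le1$ with compact support in $U_j$ such that $\max_j\chi_j=1$ on $K$, and a smooth $\delta$ such that all $\delta+\chi_j$ are psh near $K$. Put $v_j=u_j+3b(\delta+\chi_j)\circ P$ and, for $x$ close to $T$,
\[u(x)=\max\{v_j(x):P(x)\in U_j\}.\]
Let $x_0\in T$ and $\chi_i(P(x_0))=1$. If $P(x_0)\in\partial U_j$, then $v_j(x_0)\le v_i(x_0)-b$. So near $x_0$ the function $u$ is the maximum of those $v_j$ for which $P(x_0)\in U_j$. The lemma follows with $c=4+3\|\delta\|_K$.
\end{proof}

We recall some notions from \cite{P2,PS}. For a compact $K\subset\C^n$ let $PSH(K)$ be the uniform closure on $K$ of the continuous (equivalently, smooth) psh functions defined near $K$. The set $J_z(K)$ of {\it Jensen measures} consists of the probability measures $\mu$ on $K$ with $u(z)\le\int u\,d\mu$ for all $u\in PSH(K)$. Edwards' theorem (see \cite[\S2]{PS}) states that for real $\phi\in C(K)$
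\begin{equation}\label{e:ed}
\sup\{u(z):u\in PSH(K),\ u\le\phi\}=\min\Big\{\int\phi\,d\mu:\mu\in J_z(K)\Big\}.
\end{equation}
A continuous function $h$ is {\it pluriharmonic on $K$} if $h(z)=\int h\,d\mu$ for all $z\in K$ and $\mu\in J_z(K)$. By \eqref{e:ed} and Dini's theorem, a real $h$ is pluriharmonic on $K$ exactly when $\pm h\in PSH(K)$. Lemma \ref{L:fuse} with $P$ the identity gives Gauthier's theorem that membership in $PSH(K)$ is a local property. Hence pluriharmonicity on $K$ is local too. It also passes to compact subsets.

Two standard facts will be used. If $K$ is polynomially convex, every continuous psh function near $K$ agrees on $K$ with a continuous psh function on $\C^n$, so the latter functions suffice to test Jensen measures. If $K$ is the polynomial hull of a compact set $Z$, then every $J_z(K)$ contains a measure carried by $Z$.

\section{Jensen holomorphic mappings}
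Let $K\subset\C^n$ be compact. We say that a continuous mapping $f:K\to\C^m$ {\it satisfies} (J) if all functions $f_i$ and $z_jf_i$ are pluriharmonic on $K$. The next theorem shows that such a mapping can be substituted into psh functions, even in the presence of additional variables.

\begin{Theorem}\label{T:sub}
Let $f$ satisfy {\rm (J)} on $K$, let $Q$ be a compact set in a complex Euclidean space, and let $u\in PSH(\Gamma^f_K\times Q)$. Then $u(z,f(z),w)$ belongs to $PSH(K\times Q)$.
\end{Theorem}
\begin{proof}
For a smooth function $\phi$ near $K$ and $\xi\in\C^n$ write
\[D\phi=\sum\phi_{z_j}\xi_j,\qquad \Db\phi=\sum\phi_{\bar z_j}\bar\xi_j,\qquad \LL\phi=D\Db\phi,\]
and $|\nabla\phi|^2=|D\phi|^2+|\Db\phi|^2$. For a function $q(z,\xi)$ on $K\times\C^n$ put
\[[q]=\inf\{\|\sigma\|_K:\ \sigma\text{ is real and smooth near }K,\ |q|\le\LL\sigma\text{ on }K\times\C^n\}.\]
This seminorm is monotone in $|q|$ and finite if $|q|\le C|\xi|^2$. From $2|ab|\le t|a|^2+t^{-1}|b|^2$ and $\LL|\phi|^2=|\nabla\phi|^2+2\re(\bar\phi\LL\phi)$ we get
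\begin{equation}\label{e:cs}
[ab]^2\le[a^2][b^2],\qquad [\,|\nabla\phi|^2]\le\|\phi\|_K^2+2\|\phi\|_K[\LL\phi].
\end{equation}

If $h$ is real and pluriharmonic on $K$, take smooth psh functions $u_k\to h$ and $v_k\to-h$ uniformly on $K$. Then $0\le\LL u_k\le\LL(u_k+v_k)$, so $[\LL u_k]\to0$. Let $f$ denote for the moment one component of our mapping. By (J) there are smooth $\phi_k\to f$ and $\phi_{jk}\to z_jf$ with $[\LL\phi_k]\to0$ and $[\LL\phi_{jk}]\to0$. By \eqref{e:cs} the numbers $[\,|\nabla\phi_k|^2]$ are bounded and
\begin{equation}\label{e:cauchy}
[\,|\nabla(\phi_k-\phi_l)|^2]\to0\quad\text{as }k,l\to\infty.
\end{equation}

We claim that $[\,|\Db\phi_k|^2]\to0$. The functions $e_{jk}=z_j\phi_k-\phi_{jk}$ tend to $0$ on $K$, and $[\LL e_{jk}-\xi_j\Db\phi_k]\to0$. By \eqref{e:cs}, first $[\LL e_{jk}]$ is bounded, and then $[\,|\nabla e_{jk}|^2]\to0$. The Leibniz rule and \eqref{e:cs} now give
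\[[\LL(ae_{jk})-a\xi_j\Db\phi_k]\to0\]
for each fixed smooth $a$. Fix $l$ and let $a_j=\partial\bar\phi_l/\partial z_j$, so that $\sum a_j\xi_j=\overline{\Db\phi_l}$. The functions $h_k=2\re\sum_j a_je_{jk}$ tend to $0$ on $K$, and
\[2\re\big(\overline{\Db\phi_l}\,\Db\phi_k\big)=\LL h_k+r_k,\qquad [r_k]\to0.\]
Consequently $|\Db\phi_k|^2\le|\Db(\phi_k-\phi_l)|^2+\LL h_k+|r_k|$, and
\[\limsup_k\,[\,|\Db\phi_k|^2]\le\limsup_k\,[\,|\nabla(\phi_k-\phi_l)|^2].\]
Letting $l\to\infty$ and using \eqref{e:cauchy} proves the claim.

Now let $\phi_k$ approximate all components of $f$ in this way, and put $\Phi_k(z,w)=(z,\phi_k(z),w)$. We use the same notation on $K\times Q$. There $[\,|\LL\Phi_k|\,]\to0$, $[\,|\Db\Phi_k|^2]\to0$, and $[\,|\nabla\Phi_k|^2]$ is bounded. We may assume that $u$ is smooth and psh near $\Gamma_K^f\times Q$. In the chain rule for $\LL(u\circ\Phi_k)$ the Levi form of $u$ on $D\Phi_k$ is nonnegative, and every other term contains $\LL\Phi_k$, $\Db\Phi_k$ or their conjugates. Thus for large $k$
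\[\LL(u\circ\Phi_k)\ge-C\big(|\LL\Phi_k|+|\Db\Phi_k|\,|\nabla\Phi_k|\big)\quad\text{on }K\times Q,\]
with $C$ independent of $k$. The seminorm of the right side tends to $0$. So there are smooth $\sigma_k$, tending to $0$ on $K\times Q$, such that $u\circ\Phi_k+\sigma_k+(|z|^2+|w|^2)/k$ is psh near $K\times Q$. These functions converge uniformly to $u(z,f(z),w)$.
\end{proof}

\begin{Definition}
Let $K$ be a compact set in a complex space and let $M$ be a complex space. A continuous mapping $f:K\to M$ is Jensen holomorphic if each point of $K$ has a compact neighborhood in $K$ on which $f$ satisfies {\rm (J)} in some charts. The set of these mappings is denoted by $H_J(K,M)$.
\end{Definition}

\begin{Proposition}\label{P:cat}
A mapping $f\in H_J(K,M)$ satisfies {\rm (J)} on every compact $K'\subset K$, in any charts containing $K'$ and $f(K')$. Pairs, compositions and uniform limits of Jensen holomorphic mappings are Jensen holomorphic, and $H_{loc}(K,M)\subset H_J(K,M)$.
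\end{Proposition}
\begin{proof}
First let $L$ and $K$ lie in Euclidean spaces and let $g:L\to K$ and $f:K\to\C^m$ satisfy (J). By Theorem \ref{T:sub} with $Q=L$, the functions $f_i(z)$ and $x_jf_i(z)$ are pluriharmonic on $L\times K$, hence on $\Gamma^g_L$. Theorem \ref{T:sub} for $g$ then shows that $f\circ g$ satisfies (J).

Mappings holomorphic near a compact set in $\C^n$ satisfy (J). Holomorphic mappings of complex spaces, in particular changes of charts, extend locally to the ambient Euclidean spaces. Together with the locality of pluriharmonicity this proves the first assertion and the one about compositions. The rest follows because (J) is preserved by pairs and uniform limits.
\end{proof}

If $K$ lies in a manifold, then $H_J(K,M)\subset A(K,M)$, since on an open set $\LL f=\LL(z_jf)=0$ implies $\xi_j\Db f=0$.

\section{Stein neighborhoods}
We can now follow the scheme of \cite{P3}, with Theorem \ref{T:sub} taking the place of holomorphic approximation. We use Narasimhan's theorem \cite{Nar}: a complex space with a continuous strictly psh exhaustion function is Stein.

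\begin{Theorem}\label{T:stein}
Let $N$ and $M$ be complex spaces, let $K\subset N$ be a Stein compact, and let $f\in H_J(K,M)$. Then $\Gamma^f_K$ has a basis of Stein neighborhoods in $N\times M$.
\end{Theorem}
\begin{proof}
Cover $K$ by finitely many open sets $U_j$ such that $K_j=K\cap\overline U_j$ lies in a chart of $N$ and $f(K_j)$ lies in the domain $B_j$ of a chart $\phi_j$ of $M$. Let $W$ be a relatively compact open neighborhood of $\Gamma^f_K$, and put
\[T=\overline W\cap(K\times M),\qquad T_j=T\cap(K_j\times M).\]
We take $W$ so small that $T_j\subset K_j\times B_j$, and look for a Stein neighborhood of the graph inside $W$.

On $T_j$ let $d_j(z,w)=|\phi_j(w)-\phi_j(f(z))|$, and at each point of $T$ let $d$ be the least of the $d_j$ defined there. Changes of charts are Lipschitz on compact sets. Hence there is $a\ge1$ with $d\le d_j\le ad$ on $T_j$. Also $d=0$ on $\Gamma^f_K$, and $d\ge r$ on $T\cap\partial W$ for some $r>0$.

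Let $\eps>0$. By Theorem \ref{T:sub} there is a continuous psh function $u_j$ near $T_j$ with $|u_j-\log\max\{d_j,\eps\}|\le1$ on $T_j$. Lemma \ref{L:fuse}, applied to the projection onto $N$, gives a continuous psh function $u$ near $T$ such that
\[|u-\log\max\{d,\eps\}|\le c(1+\log a)\quad\text{on }T.\]
The right side does not depend on $\eps$. So for small $\eps$ there is $t$ with $u<t$ on $\Gamma^f_K$ and $u>t$ on $T\cap\partial W$.

Let $\delta$ be smooth and strictly psh near $K$. The same lemma, applied to $\delta(z)+|\phi_j(w)|^2$ with $v=0$ and large $b$, gives a continuous strictly psh function $\sigma$ near $T$.

Choose a Stein neighborhood $Y$ of $K$ so small that $u$ and $\sigma$ are defined near $\overline W\cap(\overline Y\times M)$ and $u>t$ on $\partial W\cap(\overline Y\times M)$. Let $\psi$ be a smooth psh exhaustion function of $Y$. The open set
\[\Omega=\{(z,w)\in W:\ z\in Y,\ u(z,w)<t\}\]
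contains $\Gamma^f_K$, and $\sigma+\psi+(t-u)^{-1}$ is a continuous strictly psh exhaustion function on it. Thus $\Omega$ is Stein.
\end{proof}

\begin{Corollary}
Let $P:Z\to N$ be a holomorphic mapping of complex spaces, $K\subset N$ a Stein compact, and $f\in H_J(K,Z)$ a section of $P$. Then $f(K)$ is a Stein compact in $Z$.
\end{Corollary}
\begin{proof}
Intersect the Stein neighborhoods of $\Gamma^f_K$ with the closed subspace $\{(P(x),x):x\in Z\}$ of $N\times Z$.
\end{proof}

\section{Reduction of dimension}
The proof of the converse uses infinitely many copies of one compact set. This section provides the tools for returning to finite dimension. We write $\PP(L)$ for the closure of the polynomials in $C(L)$.

\begin{Lemma}\label{L:gen}
Let $A$ be a uniform algebra on a compact metrizable space $X$ whose characters are point evaluations, and let $d\ge1$. Suppose that every finite tuple of elements of $A$ is a uniform limit of mappings $\Theta\circ y$, where $y$ maps $X$ continuously into a $d$-dimensional Stein manifold $V$, $\mathcal O(V)\circ y\subset A$, and $\Theta$ is holomorphic on $V$. Then there is a homeomorphism $\Phi\in A^{2d+1}$ of $X$ onto a polynomially convex set $L$ such that $A=\PP(L)\circ\Phi$.
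\end{Lemma}
\begin{proof}
For $a\in A$ and $\eps>0$ consider the open set of those $\Phi\in A^{2d+1}$ for which $\|a-Q\circ\Phi\|<\eps$ with some polynomial $Q$. It is dense. Indeed, approximate a given tuple $(\Phi,a)$ by $(\Theta,\theta)\circ y$. Proper holomorphic embeddings are dense in $\mathcal O(V)^{2d+1}$ by the theorem of Remmert, Bishop and Narasimhan (see \cite[Theorem 2.4.1]{F2}). So we may assume that $\Theta$ is one, and then $\theta=Q\circ\Theta$ with $Q$ entire.

By Baire's theorem some $\Phi$ generates $A$. It is injective, and its image is polynomially convex because the characters of $A$ are point evaluations.
\end{proof}

Fix $n$. Let $\Delta=\overline\D{}^n$ be the closed unit polydisc and let $\J=J_0(\Delta)$, with the weak-$*$ topology.

\begin{Lemma}\label{L:lift}
Let $B(\xi)=(B_1(\xi_1),\dots,B_n(\xi_n))$, where the $B_j$ are finite Blaschke products vanishing at $0$. For every $\lambda\in\J$ there is $\tilde\lambda\in\J$ with $B_*\tilde\lambda=\lambda$.
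\end{Lemma}
\begin{proof}
Let $\phi\in C(\Delta)$ be real, and let $u$ be continuous and psh near $\Delta$ with $u\le\phi\circ B$ on $\Delta$. The function $\zeta\mapsto\max\{u(\xi):B(\xi)=\zeta\}$ is continuous and psh near $\Delta$, and at most $\phi$ on $\Delta$. Hence $u(0)\le\int\phi\,d\lambda$. By \eqref{e:ed} some $\tilde\lambda\in\J$ satisfies $\int\phi\circ B\,d\tilde\lambda\le\int\phi\,d\lambda$. So no $\phi$ separates $\lambda$ from the compact convex set $B_*\J$.
\end{proof}

A {\it move} in $\C^l$ is a Borel mapping $x\mapsto(\psi_x,\lambda_x)$ of $\C^l$ into $\PP(\Delta)^l\times\J$ such that $\psi_x(0)=0$ and $\sup_x\|\psi_x\|_\Delta<\infty$. It sends $x$ to $x+\psi_x(\zeta)$, where $\zeta$ has distribution $\lambda_x$. In other words, it transforms a measure $\nu$ into the measure $\nu'$ given by
\[\int h\,d\nu'=\iint h(x+\psi_x(\zeta))\,d\lambda_x(\zeta)\,d\nu(x).\]
If we define a move only on a Borel subset, then $\psi_x=0$ elsewhere. A measure is {\it elementary} if it is obtained from the unit mass at $0$ by finitely many moves. Let $S(\nu)$ be the polynomial hull of $\supp\nu$. The Jensen inequality for $\lambda_x$ shows that $0\in S(\nu)\subset S(\nu')$ for elementary $\nu$, and that
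\begin{equation}\label{e:el}
u(0)\le\int u\,d\nu\quad\text{for all continuous psh $u$ on }\C^l.
\end{equation}

The next theorem says that, after a small loss of mass, an elementary measure can be approximately parametrized by $n+1$ variables, however large $l$ and the number of moves may be. The use of high powers in its proof is borrowed from the constructions of analytic discs in \cite{P1,BS}.

\begin{Theorem}\label{T:red}
Let $\nu$ be an elementary measure on $\C^l$ and $\eps>0$. There are an elementary measure $\tau$ on $\C^l_x\times\C^n_y\times\C_s$, an entire mapping $\Theta:\C^{n+1}\to\C^l$ and a real number $\rho$ such that:
\begin{enumerate}
\item on $\supp\tau$ we have $x\in S(\nu)$, $\re s\le\rho$ and $|x-\Theta(y,s)|\le\eps$;
\item the restriction of $\tau$ to $\{\re s=\rho\}$ has mass greater than $1-\eps$, and its projection to $\C^l$ is at most $\nu$.
\end{enumerate}
\end{Theorem}
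\begin{proof}
We use induction on the number of moves. If there are none, take the unit mass at $0$, $\Theta=0$ and $\rho=0$. Assume that the theorem holds for $\nu$ and every $\eps$, and let $\nu'$ come from $\nu$ by the move $(\psi_x,\lambda_x)$. We construct $\tau',\Theta',\rho'$ for $\nu'$.

Put $\eta=\eps/5$. By Lusin's theorem there are a compact set $X$ with $\nu(X)>1-\eta$ and a number $0<\eps_1<\eta$ such that $\|\psi_x-\psi_{x'}\|_\Delta<\eta/2$ whenever $x,x'\in X$ and $|x-x'|\le3\eps_1$. Take $\tau,\Theta,\rho$ for $\nu$ and $\eps_1$.

In each of the $n+1$ coordinate planes of $(y,s)$, the Vitali--Besicovitch covering theorem provides finitely many disjoint, arbitrarily small closed discs whose interiors carry as much of the corresponding marginal of $\tau$ as we wish. Their products are disjoint closed polydiscs $\Lambda_i$ with polynomially convex union. We choose them, and $\kappa<1$, so that the oscillation of $\Theta$ on each $\Lambda_i$ is less than $\eps_1$ and
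\[\tau\Big\{(y,s)\in\bigcup_i\kappa\Lambda_i\Big\}>1-\eta.\]
Here $\kappa\Lambda_i$ is the concentric polydisc with radii multiplied by $\kappa$. Let $\beta_i$ be the coordinatewise affine mapping of the $y$-factor of $\Lambda_i$ onto $\Delta$.

Call a point of $\supp\tau$ {\it active} if $x\in X$, $\re s=\rho$ and $(y,s)\in\bigcup\kappa\Lambda_i$. The active points have mass greater than $1-3\eta$. The $x$-coordinates of two active points over the same $\Lambda_i$ differ by at most $3\eps_1$. So there are polynomial mappings $\Psi_i$ with $\Psi_i(0)=0$ and
\begin{equation}\label{e:Psi}
\|\Psi_i-\psi_x\|_\Delta<\eta\quad\text{at all active points over }\Lambda_i.
\end{equation}

{\it The first move.} Take $\gamma>0$ such that changing $s$ by at most $\gamma$ does not take any $\kappa\Lambda_i$ out of $\Lambda_i$. Take $0<\delta<\gamma$ so small that the straight side of the domain $\{|t|<\gamma,\ \re t<\delta\}$ has harmonic measure greater than $1-\eta$ at $0$. Let $h$ map $\D$ conformally onto this domain, with $h(0)=0$. At the active points add $h(\zeta_1)$ to $s$, where $\zeta$ is uniformly distributed on $\T^n$. Put $\rho'=\rho+\delta$, and call the points that arrive at $\{\re s=\rho'\}$ {\it ready}. They have mass greater than $1-4\eta$. Since $x$ has not changed, the projection $\sigma$ of this mass to $\C^l$ satisfies $\sigma\le\nu$.

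{\it The mapping $\Theta'$.} Powers of points of $\Delta$, and the automorphisms $T_a(\zeta)=(\zeta+a)/(1+\bar a\zeta)$, are understood coordinatewise. Choose an integer $m\ge1$ such that for all $i$
\begin{equation}\label{e:m}
|\Psi_i(T_a(\zeta))-\Psi_i(\zeta)|<\eta\qquad(a\in\kappa^m\Delta,\ \zeta\in\Delta).
\end{equation}
Expand $\Psi_i(t\beta_i(y)^m)=\sum_{j=1}^Jt^jc_{ij}(y)$, $t\in\C$. By the Oka--Weil theorem there are polynomial mappings $c_j(y,s)$ with $\sum_j|c_j-c_{ij}|<\eta$ on each $\Lambda_i$. Put
\[e(s)=\exp(m'(s-\rho')),\qquad \Theta'=\Theta+\sum_{j=1}^Je(s)^jc_j,\]
where $m'>0$ is so large that $|\Theta'-\Theta|<\eta$ on $\supp\tau$. This is possible because $\re s\le\rho<\rho'$ there. We also have
\begin{equation}\label{e:Th}
|\Theta'-\Theta-\Psi_i(e(s)\beta_i(y)^m)|<\eta\quad\text{on }\Lambda_i\cap\{\re s\le\rho'\}.
\end{equation}

{\it The second move.} At a ready point $(x,y,s)$ over $\Lambda_i$ we have $|e(s)|=1$. Put
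\[b=\beta_i(y)\in\kappa\Delta,\qquad a=e(s)b^m,\qquad B(\xi)=T_a^{-1}\big(e(s)T_b(\xi)^m\big).\]
Lemma \ref{L:lift} gives $\tilde\lambda\in\J$ with $B_*\tilde\lambda=\lambda_x$. It can be chosen as a Borel function of $(e(s),b,\lambda_x)$, because the relation $B_*\tilde\lambda=\lambda$ is closed and a continuous surjection of compact metric spaces has a Borel section. Move the ready point to
\[\big(x+\psi_x(B(\xi)),\ \beta_i^{-1}(T_b(\xi)),\ s\big),\]
where $\xi$ has distribution $\tilde\lambda$. Let $\tau'$ be the result of applying both moves to $\tau$.

The part of $\tau'$ on $\{\re s=\rho'\}$ projects to the transform of $\sigma$ by the original move, which is at most $\nu'$. This proves (2), and shows that $x\in S(\nu')$ on this part. On the remaining part $x\in S(\nu)\subset S(\nu')$. Clearly $\re s\le\rho'$ on $\supp\tau'$.

It remains to estimate $|x-\Theta'|$. At a point that was not active it is at most $\eps_1+\eta$. Suppose that an active point $(x_0,y_0,s_0)$ over $\Lambda_i$ ends at $(x,y,s)$. Then $(y,s)\in\Lambda_i$, so $|x_0-\Theta(y,s)|\le2\eps_1$, and by \eqref{e:Th}
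\[|x-\Theta'(y,s)|\le3\eta+|x-x_0-\Psi_i(e(s)\beta_i(y)^m)|.\]
If the point did not become ready, then $x=x_0$ and $\beta_i(y)\in\kappa\Delta$, so the last term is less than $\eta$ by \eqref{e:m} with $\zeta=0$. Otherwise it equals $|\psi_{x_0}(\zeta)-\Psi_i(T_a(\zeta))|$ with $\zeta=B(\xi)$, and is less than $2\eta$ by \eqref{e:Psi} and \eqref{e:m}. Thus $|x-\Theta'|\le\eps$ almost everywhere, and hence on $\supp\tau'$.
\end{proof}

\section{Maximality}
Suppose that a set $\F(K,M)$ of continuous mappings $K\to M$ is given for every Stein compact $K$ in a complex manifold and every complex manifold $M$. We call the class $\F$ {\it admissible} if:
\begin{enumerate}
\item it contains the mappings holomorphic near $K$;
\item $f_i\in\F(K,M_i)$, $i=1,2$, implies $(f_1,f_2)\in\F(K,M_1\times M_2)$;
\item $g\in\F(L,N)$, $g(L)\subset K\subset N$ and $f\in\F(K,M)$ imply $f\circ g\in\F(L,M)$;
\item each $\F(K,M)$ is closed under uniform convergence.
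\end{enumerate}
Then $\F(K,\C)$ is a uniform algebra containing $H(K,\C)$. The smallest admissible class is $H$. The class $H_J$ is admissible by Proposition \ref{P:cat}. Locality is not required.

\begin{Theorem}\label{T:max}
For an admissible class $\F$ the following are equivalent:
\begin{enumerate}
\item[(a)] every mapping in $\F$ is Jensen holomorphic;
\item[(b)] the graph of every mapping in $\F$ is a Stein compact;
\item[(c)] the graph of every function in $\F(L,\C)$ is a Stein compact, for all polynomially convex sets $L$ in Euclidean spaces.
\end{enumerate}
\end{Theorem}
\begin{proof}
Theorem \ref{T:stein} shows that (a) implies (b), and (b) contains (c). We assume that (a) fails and disprove (c) in four steps.

{\it Step 1. There are $n$, a polynomially convex set $K\subset\Delta=\overline\D{}^n$ containing $0$, a measure $\mu\in J_0(K)$ and $g\in\F(K,\C)$ such that}
\begin{equation}\label{e:g}
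g(0)=1,\qquad |g|\le1/4\ \text{ on }\supp\mu.
\end{equation}
Some mapping in $\F$ violates (J) on the intersection $K_0$ of its domain with a small closed coordinate ball. We regard $K_0$ as a Stein compact in a Euclidean space. Then $\F(K_0,\C)$ contains a function $\phi$ that is not pluriharmonic on $K_0$.

Lemma \ref{L:gen} applies to $H(K_0,\C)$, with $y$ the inclusion into a Stein neighborhood. Indeed, a character restricts to a point evaluation on $\mathcal O(V)$ for each Stein neighborhood $V$, and the point does not depend on $V$, so it lies in $K_0$. The resulting $\Phi$ carries Jensen measures to Jensen measures, and $\Phi^{-1}$ belongs to $\F$. So we may assume that $K_0$ is polynomially convex. After an affine change of $\phi$ there are $p\in K_0$ and $\mu_0\in J_p(K_0)$ with $\phi(p)=0$ and $\int\phi\,d\mu_0=-\log4$.

Let $Z=\{(z,w)\in K_0\times\C:|we^{\phi(z)}|\le1/4\}$. If a polynomial $Q=\sum q_j(z)w^j$ is bounded by $1$ on $Z$, then $|q_j|\le|4e^\phi|^j$ on $K_0$ by the Cauchy estimates. Integrating logarithms against $\mu_0$ gives $|q_j(p)|\le1$. Hence $|Q(p,w)|\le(1-|w|)^{-1}$ for $|w|<1$. Applying this to the powers of $Q$ and then letting $w\to1$, we get $|Q(p,1)|\le1$. So $(p,1)$ lies in the polynomial hull $K\subset K_0\times\C$ of $Z$, and it has a Jensen measure $\mu$ carried by $Z$. Take $g=we^\phi$, translate $(p,1)$ to $0$, and rescale.

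{\it Step 2. Iteration.} We construct elementary measures $\nu_k$ on $\C^{l_k}$, $l_0<l_1<\cdots$, and functions $F_k\in\F(S_k,\C)$, where $S_k=S(\nu_k)$, such that
\begin{equation}\label{e:ind}
F_k(0)=1,\qquad \nu_k\{|F_k|\le2^{-k}\}>2/3.
\end{equation}
If $\pi_k$ denotes the projection to the first $l_k$ coordinates, then in addition:
\begin{enumerate}
\item[(i)] $\pi_k(S_{k+1})\subset S_k$ and $|F_{k+1}-F_k\circ\pi_k|\le C2^{-k}$ on $S_{k+1}$, where $C=2\|g-1\|_K$;
\item[(ii)] on $S_{k+1}$ the mapping $\pi_k$ differs by at most $2^{-k}$ from an entire mapping that depends on only $n+1$ of the coordinates.
\end{enumerate}

Start with the unit mass at $0\in\C$ and $F_0=1$. Given $\nu_k$ and $F_k$, choose a compact $X\subset\{|F_k|\le2^{-k}\}$ with $\nu_k(X)>2/3$ that lies in a product of totally disconnected compact plane sets. By the theorems of Lavrentiev and Stone--Weierstrass, $\PP(X)=C(X)$. So $X$ is polynomially convex, and some polynomial $c$ satisfies $|c-F_k|\le2^{-k}/5$ on $X$.

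Regard $\nu_k$ as a measure on $\C^{l_k}_x\times\C^n_z$ carried by $\{z=0\}$. For $x\in X$ move $(x,0)$ to $(x,\zeta)$, where $\zeta$ has distribution $\mu$. The resulting elementary measure $\nu'$ is carried by
\[S'=(S_k\times\{0\})\cup(X\times K).\]
This set is polynomially convex. Indeed, its hull lies in $S_k\times K$, and a point with $x\notin X$ and $z_i\ne0$ is separated from $S'$ by $z_iQ^j$ for large $j$, where $Q$ is a polynomial with $|Q(x)|>1\ge\|Q\|_X$. The function
\[F'(x,z)=F_k(x)+c(x)(g(z)-1)\]
belongs to $\F(S',\C)$, equals $1$ at $0$, and satisfies $|F'-F_k|\le C2^{-k}$ on $S'$. On $X\times\supp\mu$, a set of $\nu'$-measure greater than $2/3$, \eqref{e:g} gives
\[|F'|\le|F_k-c|+|c|/4\le2^{-k-1}.\]
Apply Theorem \ref{T:red} to $\nu'$ with $\eps<\min\{2^{-k},\nu_k(X)-2/3\}$. Let $\nu_{k+1}=\tau$. By part (1) of that theorem $S_{k+1}$ projects into $S'$, and we let $F_{k+1}$ be the pull-back of $F'$. Then (i) holds, and part (2) gives \eqref{e:ind}. The inequality $|x-\Theta|\le\eps$ of part (1) extends to the hull, which gives (ii).

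{\it Step 3. There are a polynomially convex $L\subset\C^{2n+3}$, a point $q\in L$, a measure $\nu\in J_q(L)$ and $F\in\F(L,\C)$ such that $F(q)=1$ and $\nu\{F=0\}\ge2/3$.}

Let $S=\{x\in\C^{\mathbb N}:\pi_k(x)\in S_k\text{ for all }k\}$. This set is compact and contains $0$. Let $A$ be the closure in $C(S)$ of the polynomials in finitely many coordinates. Its characters are point evaluations because each $S_k$ is polynomially convex. By (ii), Lemma \ref{L:gen} applies with $V=\C^{n+1}$. Let $\Phi:S\to L$ be the resulting homeomorphism and $q=\Phi(0)$. The mappings $\pi_k\circ\Phi^{-1}$ have components in $\PP(L)$, so they belong to $\F$. By (i) the functions $F_k\circ\pi_k\circ\Phi^{-1}$ converge uniformly to some $F\in\F(L,\C)$, and $F(q)=1$.

Appending zero coordinates, regard the $\nu_j$ as measures on one compact product of discs in $\C^{\mathbb N}$. Let $\nu_\infty$ be a weak-$*$ limit of a subsequence. It is carried by $S$; put $\nu=\Phi_*\nu_\infty$. Since $\Phi$ is a uniform limit of polynomial mappings, \eqref{e:el} gives $u(q)\le\int u\,d\nu$ for all continuous psh $u$ on $\C^{2n+3}$. So $\nu\in J_q(L)$. By (i) and \eqref{e:ind} the closed set
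\[\{x:\ \pi_k(x)\in S_k,\ |F_k(\pi_k(x))|\le(2C+1)2^{-k}\}\]
has $\nu_j$-measure greater than $2/3$ for all $j\ge k$. Its $\nu_\infty$-measure is therefore at least $2/3$. Thus $\nu\{|F|\le(4C+1)2^{-k}\}\ge2/3$ for every $k$, as required.

{\it Step 4. The graph of $G(x_1,x_2,w)=wF(x_1)F(x_2)$ on $L\times L\times\overline\D$ is not a Stein compact.} This will finish the proof, since $G$ belongs to $\F$. The argument resembles the proof of the product property in \cite{EP}.

Let $\Omega$ be a Stein neighborhood of the graph and let $E=\{F=0\}$. Let $r(x_1,x_2)$ be the supremum of all $r$ such that $(x_1,x_2,w,0)\in\Omega$ for $|w|<r$. Since $\Omega$ is pseudoconvex, $v=-\log r$ is psh near $L\times L$. It is negative on $(E\times L)\cup(L\times E)$. So there are open sets $U\supset L$ and $E\subset U'\subset U$ such that $v$ is psh on $U\times U$ and negative on $(U'\times U)\cup(U\times U')$.

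By Poletsky's disc theorem \cite{P1} the function
\[x\mapsto-\sup\{|\T\cap h^{-1}(U')|:\ h\in\mathcal O(\overline\D,U),\ h(0)=x\},\]
where $|\cdot|$ is normalized length, is psh on $U$. It is nonpositive and equals $-1$ on $E$, so its value at $q$ is at most $-2/3$. Hence there is such a disc with $h(0)=q$ and $h(I)\subset U'$, where $I$ is a finite union of disjoint closed arcs $[a_j,b_j]$ and $|I|=1/2$.

For a suitable constant $c_0$, the function $R(\zeta)=c_0\prod(\zeta-b_j)/(\zeta-a_j)$ has argument equal to $\pi$ times the harmonic measure of $I$, and $R(0)=i$. Then $B=(R-i)/(R+i)$ is a finite Blaschke product, $B(0)=0$, and $I$ is the preimage under $B$ of a closed half of $\T$. The curve $\{B(\zeta_1)=-B(\zeta_2)\}$ in $\D^2$ contains the origin, and its boundary lies in $(I\times\T)\cup(\T\times I)$. The maximum principle for $v(h(\zeta_1),h(\zeta_2))$ on this curve gives $v(q,q)<0$. Thus every Stein neighborhood of the graph contains $(q,q,1,0)$. This point is not on the graph, because $G(q,q,1)=1$.
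\end{proof}

\section{Applications}
In \cite[Corollary 3.2]{P3} the graphs of all mappings in $A(K,M)$ are shown to be Stein compacts under the local Mergelyan property $A(K,M)=H_{loc}(K,M)$. Our first application gives a criterion in terms of potential theory alone.

\begin{Corollary}\label{C:A}
Let $K\subset\C^n$ be a Stein compact such that $J_z(K)$ consists only of the point mass for each $z\in\partial K$. Then $A(K,M)=H_J(K,M)$ for every complex space $M$, and the graphs of these mappings are Stein compacts.
\end{Corollary}
\begin{proof}
The intersection $K'$ of $K$ with a closed ball inherits the hypothesis. It suffices to show that a real $u\in C(K')$ that is pluriharmonic in the interior belongs to $PSH(K')$. Let $\eps>0$. By \eqref{e:ed} and compactness there is a continuous psh function $v$ near $K'$ with $v\le u$ on $K'$ and $v>u-\eps$ on $\partial K'$. The function equal to $\max\{v,u-\eps\}$ on $K'$ and to $v$ elsewhere is continuous and psh near $K'$, and is within $\eps$ of $u$.
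\end{proof}

In the plane every compact set is a Stein compact, and the hypothesis says that $\C\setminus K$ is not thin at any point of $\partial K$ (see \cite{DG,GL}). The following variant of a classical construction (compare \cite[Chapter VIII]{Ga}) satisfies it without having the local Mergelyan property.

\begin{Example}\label{E:dom}
Construct a Cantor set $C\subset[0,1]$ of positive length by deleting the middle interval of length $4^{-j-1}$ from each interval of generation $j\ge0$. From $\{|z|\le2\}$ delete the open disc of radius $8^{-j-2}$ about the center of each of the $4^j$ squares of generation $j$ of $E=C\times C$. The remaining set $K$ is the closure of a domain, and $E\subset\partial K$. Every point of $E$ is within $2^{-j}$ of a deleted disc of generation $j$, so Corollary \ref{C:A} applies by Wiener's criterion.

The Cauchy transform $f$ of area measure on $E$ belongs to $A(K,\C)$. The sum of the radii is finite, so $dz$ on the boundary circles is a finite measure annihilating $H(K,\C)$. It does not annihilate $f$, since only the outer circle contributes to the integral. As $H_{loc}(K,\C)=H(K,\C)$ by Bishop's localization theorem (see \cite{Ga}), we have $f\in H_J(K,\C)\setminus H_{loc}(K,\C)$.
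\end{Example}

The next corollary extends the assertions about Stein neighborhoods of graphs in \cite{FW} and \cite[Theorem 4.1]{P3} to families whose slices vary.

\begin{Corollary}
Let $K\subset N\times\mathbb R^k$ be a Stein compact in $N\times\C^k$. If $f:K\to M$ is continuous and Jensen holomorphic on every slice $K\cap(N\times\{t\})$, then $f\in H_J(K,M)$ and its graph is a Stein compact.
\end{Corollary}
\begin{proof}
Work in charts on a small compact $K'\subset K$, and let $\mu\in J_{(z,t)}(K')$. The pluriharmonic function $h(s)=\re\sum(s_j-t_j)^2$ is nonnegative on $K'$ and vanishes only on the slice over $t$, so $\mu$ is carried by that slice. Let $u$ be positive, continuous and psh near the slice. For large $C$, the function $\max\{u-Ch,0\}$, restricted to a small neighborhood of the slice and extended by $0$, is psh near $K'$. Hence $\mu$ is a Jensen measure of the slice, and (J) follows.
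\end{proof}

Finally, the approximation, homotopy and shifting questions of \cite{P3} can be treated in the larger class by the usual retraction argument.

\begin{Corollary}
Let $N$ and $M$ be manifolds, $K\subset N$ a Stein compact, and $f\in H_J(K,M)$.
\begin{enumerate}
\item If $H_J(K,\C)=H(K,\C)$, then $f\in H(K,M)$.
\item Every $g\in H_J(K,M)$ close enough to $f$ is homotopic to $f$ in $H_J(K,M)$.
\item There are a closed ball $V$ about $0$ in some $\C^p$ and $F\in H_J(K\times V,M)$ such that $F(z,0)=f(z)$ and $\partial_tF(z,t)$ is surjective everywhere.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $\iota$ embed a Stein neighborhood of $\Gamma^f_K$ properly into $\C^p$. Its image is a holomorphic retract of an open set (see \cite[Theorem 3.3.3]{F2}). Composing the retraction with $\iota^{-1}$ and the projection to $M$, we get a holomorphic submersion $R$ near $\iota(\Gamma^f_K)$ with $R\circ\hat f=f$, where $\hat f(z)=\iota(z,f(z))$. For (1) approximate $\hat f\in H_J(K,\C^p)$ and apply $R$. For (2) use $R((1-t)\hat f+t\hat g)$, and for (3) use $R(\hat f(z)+t)$. These mappings are Jensen holomorphic by Proposition \ref{P:cat}.
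\end{proof}

\end{document}
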